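# Quantum ℙ³s with a smooth line scheme of genus 21, and the Chandler–Vancliff conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic $0$, let $\dim V=4$, and put $U=V^*$. A *quantum $\mathbb P^3$* is a noetherian Koszul Artin–Schelter regular algebra $A_R=T(V)/(R)$, with $R\subset V\otimes V$, of global dimension 4 and Hilbert series $(1-t)^{-4}$. Such an algebra is a domain [ATV, Thm. 3.9].

Its *point scheme* is the zero scheme of $R$ in $\mathbb P(U)\times\mathbb P(U)$, which has length 20 when finite. Its *line scheme* $\mathfrak L_R$ parametrizes line modules. By [SV, Lemma 2.5], $\mathfrak L_R$ is the scheme of tensors of rank at most 2 in $\mathbb P(R)$. It embeds in the Grassmannian of lines in $\mathbb P(U)$ by taking left kernels.

Let $\mathcal M\subset \mathrm{Gr}(6,V\otimes V)$ be the locally closed variety of those $R$ whose quadratic dual $A_R^!$ is Frobenius with Hilbert series $(1+t)^4$ (compare [BILN]). It contains every quantum $\mathbb P^3$. An irreducible component of $\mathcal M$ *has $m$ moduli* if it has dimension $15+m$ and its general $\mathrm{PGL}(V)$-stabilizer is finite.

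### Previous results

Chandler and Vancliff [CV] computed the line schemes of a one-parameter family $\mathcal A(\gamma)$. The general one is the union of a spatial elliptic curve, four planar elliptic curves and two conics. They conjectured that the line scheme of the "most generic" quantum $\mathbb P^3$ is the union of two spatial and four planar elliptic curves [CV, Conj. 4.2].

Tomlin and Vancliff [TV] supported the conjecture with a family whose line scheme has eight components. Chirvasitu and Smith [CS2] found three elliptic curves and four conics for the exotic Sklyanin algebras. Further examples with twenty points and a one-dimensional line scheme appear in [GKMV]. Chirvasitu, Smith and Vancliff [CSV] proved that every one-dimensional line scheme has Plücker degree 20. The paper [BILN] determines which of many known families fill components of the moduli space. The classification [N] concerns Nakayama automorphisms with distinct eigenvalues, whereas on the two components below the Nakayama automorphism is scalar.

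To my knowledge, no quantum $\mathbb P^3$ was known whose line scheme is a smooth curve, or is a curve with a component of genus greater than 1, or has the conjectured form.

### New results

Write $[x,y]=xy-yx$ and $\{x,y\}=xy+yx$. Let $c_1,c_2,c_3\in\Bbbk$ be nonzero and distinct, with none equal to the sum of the other two. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$ put $\alpha_i=(c_j-c_k)/c_i$. In a basis $x_0,\dots,x_3$ of $V$, define
$$K^-=\big\langle [x_0,x_i]+[x_j,x_k]\big\rangle_{i=1,2,3},$$
$$K^+=\big\langle \alpha_i\{x_0,x_i\}+\{x_j,x_k\}\big\rangle_{i=1,2,3}\oplus\Big\{\sum_{a=0}^3 d_ax_a^2:\ \sum_{a=0}^3 d_a=\sum_{i=1}^3 c_id_i=0\Big\}.$$
These have dimensions 3 and 5. Put $K=K^+\oplus K^-$.

**Theorem A.** *There are an elliptic curve $X$, a line bundle $M$ of degree 8 on $X$, and an identification $K=H^0(M)^*$ with the following properties. Let $R=R^+\oplus R^-$ be six-dimensional, with $R^\pm\subseteq K^\pm$, and let $W\subset H^0(M)$ be the pencil annihilating $R$.*

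1. *If $W$ has no base points, then $A_R$ is a quantum $\mathbb P^3$. Its line scheme is isomorphic to the divisor*
$$\{D\in \mathrm{Sym}^2X:\ \det(W\to H^0(M|_D))=0\}.$$
*It is singular at $D$ exactly when some member of the pencil contains $2D$.*
2. *For every $c$ as above and general hyperplanes $R^\pm\subset K^\pm$, the line scheme is a **smooth irreducible curve of degree 20 and genus 21**. The point scheme consists of twenty distinct points, each lying on exactly six of the lines.*
3. *As $c$ and the basis vary, the algebras in (2) are dense in an irreducible component of $\mathcal M$ with 8 moduli.*

**Theorem B.** *For general $(a,b_1,b_2,q)\in\Bbbk^4$, the relations*
$$\begin{aligned}
\{x_1,x_2\}&=a[x_3,x_4],& x_1^2+x_2^2&=b_1[x_3,x_4],& x_2x_4&=-q\,x_3x_1,\\
\{x_3,x_4\}&=a[x_1,x_2],& x_3^2+x_4^2&=b_2[x_1,x_2],& x_4x_2&=q\,x_1x_3
\end{aligned}$$
*define a quantum $\mathbb P^3$ with twenty distinct points. Its line scheme is the reduced union of **two spatial and four planar smooth elliptic curves**. Up to change of basis, these algebras are dense in an irreducible component of $\mathcal M$ with 4 moduli.*

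Since $\mathcal M$ is reducible, the conjecture has to be read one component at a time. Theorem B shows that it holds on one component. Theorem A shows that it fails on a larger one, even though there all twenty points lie on exactly six lines, the property that motivated the conjecture.

Section 4 also recovers the line scheme of $\mathcal A(\gamma)$, without computer algebra, as a special case of a general calculation.

## 2. Two lemmas

We use three known facts.

**(F1)** If $S$ is Koszul and $f\in S_2$ is normal and regular, then $S/(f)$ is Koszul. Moreover $S^!$ is the quotient of $(S/(f))^!$ by a normal regular element of degree 2 [ST, Thm. 1.2, Cor. 1.4].

**(F2)** A Koszul algebra of finite global dimension is Artin–Schelter Gorenstein if and only if its dual is Frobenius [Sm, Prop. 5.10].

**(F3)** The $3\times3$ minors of a generic $4\times4$ matrix define a Cohen–Macaulay ring of codimension 4 with $h$-vector $(1,4,10,4,1)$ [GN]. Hence a one-dimensional $\mathfrak L_R\subset\mathbb P(R)$ is Cohen–Macaulay and connected, of degree 20 and arithmetic genus 21.

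The first lemma is Shelton and Tingey's construction, applied to a curve instead of a regular algebra. Let $X\subset\mathbb P(V)$ be a reduced complete intersection of two quadrics, let $L=\mathcal O_X(1)$, and let $\sigma\in\operatorname{Aut}X$. Put
$$L_n=L\otimes\sigma^*L\otimes\dots\otimes(\sigma^{n-1})^*L,\qquad M=L_2.$$
Let $S=B(X,\sigma,L)=\bigoplus_n H^0(L_n)$ be the twisted homogeneous coordinate ring. Its Hilbert series is $(1+t)^2/(1-t)^2$.

**Lemma 1.** *Suppose $S$ is Koszul and $S^!$ is noetherian. Let $f_1,f_2\in S_2$ be normal elements with no common zero on $X$, and put $E=S/(f_1,f_2)$. Then $E^!$ is a quantum $\mathbb P^3$.*

*Proof.* Neither $f_i$ vanishes on a component of $X$, since the other would have a zero there. So $f_1$ is regular. Comparing base schemes in $f_1S_2=S_2f_1$ gives $(\sigma^2)^*M\cong M$, so $L_4\cong M^2$. The exact sequence
$$0\to L_nM^{-2}\to (L_nM^{-1})^{\oplus2}\xrightarrow{(f_1,f_2)} L_n\to0$$
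shows that $E$ has Hilbert series $(1+t)^4$. It also gives injections $\delta:E_n\to H^1(L_nM^{-2})$.

For $u\in S_n$ and $v\in S_{4-n}$ we have $\delta(uv)=\delta(u)\cup(\sigma^n)^*v$ in $H^1(\mathcal O_X)$. Since $\omega_X\cong\mathcal O_X$, Serre duality shows that $E$ is Frobenius.

The Hilbert series forces $f_2$ to be regular modulo $f_1$. By (F1) and (F2), $E^!$ is Koszul and regular of dimension 4, with Hilbert series $(1-t)^{-4}$. By (F1), its quotient by a normalizing sequence of two quadratic elements is the noetherian ring $S^!$. Hence $E^!$ is noetherian. ∎

For $R\in\mathcal M$, multiplication into $(A_R^!)_4\cong\Bbbk$ defines a functional $w_R$ on $U^{\otimes4}$, up to scalar. This is the usual twisted superpotential. Let $C$ be the space of cyclic words of length 4, that is, the coinvariants of $U^{\otimes4}$ under rotation. It has dimension 70.

**Lemma 2.** *Let $P$ be an irreducible variety of dimension $m$ and $p\mapsto R_p$ a morphism $P\to\mathcal M$. Suppose that $\mathrm{PGL}(V)\times P\to\mathcal M$ has finite fibres. Suppose also that, for some $p$:*

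- *$w_{R_p}$ is invariant under rotation;*
- *the products $\xi\eta$ with $\xi,\eta\in R_p^\perp$ span a subspace of $C$ of dimension at least $54-m$.*

*Then the image of $\mathrm{PGL}(V)\times P$ is dense in a component of $\mathcal M$ with $m$ moduli.*

*Proof.* The Nakayama automorphism $\nu_R$ of $A_R^!$ is defined by $w_R(a,b,c,d)=w_R(b,c,d,\nu_Ra)$. It gives a section of the $\mathrm{PGL}(V)$-stabilizer group scheme over $\mathcal M$. The fibre of this group scheme at $R_p$ is finite, hence reduced, so the group scheme is unramified there. The section $\nu$ agrees with the identity section at $R_p$, and therefore on a neighbourhood.

On that neighbourhood $\nu_R$ is a scalar, necessarily a fourth root of unity. So $\nu_R=1$ near $R_p$.

Thus for $R$ near $R_p$ we have $w_R\in C^*$. It is a symmetric bilinear form on $U\otimes U$ of rank 6 with kernel $R^\perp$. A neighbourhood of $R_p$ therefore injects into the rank 6 locus of $\mathbb P(C^*)$. Tangent vectors to that locus at $w_{R_p}$ vanish on $R_p^\perp\otimes R_p^\perp$. Hence
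$$\dim_{R_p}\mathcal M\le 69-(54-m)=15+m,$$
which is the dimension of the image. ∎

## 3. Proof of Theorem A

### 3.1 The curve and regularity

Let $z_0,\dots,z_3$ be the basis of $U$ dual to the $x_a$. Our hypotheses give $\alpha_i\notin\{0,\pm1\}$ and $\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3=0$. So the relations
$$[z_0,z_i]=\alpha_i\{z_j,z_k\},\qquad \{z_0,z_i\}=[z_j,z_k]$$
define a nondegenerate Sklyanin algebra. We need two known results about it.

- The elements $-z_0^2+\sum_i z_i^2$ and $\sum_i c_iz_i^2$ form a central regular sequence. The quotient is $B(X,\tau,L)$, where $X\subset\mathbb P(V)$ is a smooth intersection of two diagonal quadrics and $\tau$ is a translation [SS]. To compare notation, note that $c_2/c_1=(1+\alpha_1)/(1-\alpha_2)$ and $c_3/c_1=(1-\alpha_1)/(1+\alpha_3)$.
- Its cocycle twist by the Klein four-group, the exotic Sklyanin algebra, has relations $[y_0,y_i]=\alpha_i[y_j,y_k]$ and $\{y_0,y_i\}=\{y_j,y_k\}$. It is a quantum $\mathbb P^3$ in which $\sum_a y_a^2$ and $\sum_i c_iy_i^2$ form a central regular sequence [CS1, D].

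Choose $\lambda_i$ with $\lambda_i^2=\alpha_j\alpha_k$ and $\lambda_1\lambda_2\lambda_3=-\alpha_1\alpha_2\alpha_3$. Put $x_0=y_0$ and $x_i=\lambda_iy_i$. The six exotic relations become the six off-diagonal generators of $K$. The two central elements become multiples of
$$\alpha_1\alpha_2\alpha_3x_0^2+\sum\alpha_ix_i^2\qquad\text{and}\qquad\sum(c_j-c_k)x_i^2,$$
which span the diagonal part of $K$. So $T(V)/(K)$ is noetherian and Koszul, with Hilbert series $(1+t)^2/(1-t)^2$.

Let $\varepsilon$ be the involution $z_0\mapsto -z_0$ of $X$. It has fixed points, so $\varepsilon$ and $\sigma=\varepsilon\tau$ both have the form $p\mapsto p_0-p$. The bilinear forms vanishing on the graph of $\sigma$ are obtained from those for $\tau$ by changing the sign of $z_0$ in the second factor. They are spanned by
$$\{z_0,z_i\}-\alpha_i\{z_j,z_k\},\qquad [z_0,z_i]-[z_j,z_k],\qquad \sum_a z_a^2,\qquad\sum_i c_iz_i^2. \tag{1}$$
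This span is $K^\perp$. The ring $S=B(X,\sigma,L)$ is generated in degree one, so comparing Hilbert series gives $S=(T(V)/(K))^!$. In particular $S$ is Koszul, and $K=H^0(M)^*$ with $M=L\otimes\sigma^*L$.

Write $H^0(M)=H^+\oplus H^-$, where $H^+$ and $H^-$ are the images of the symmetric and antisymmetric tensors. Since $\sigma^2=1$, we have $abc=cba$ for all $a,b,c\in S_1$. So $H^+$ commutes with $S_1$ and $H^-$ anticommutes with $S_1$. The pencil $W$ has a basis of such elements, and Lemma 1 shows that $A_R$ is a quantum $\mathbb P^3$ whenever $W$ has no base points.

The bundle $M$ descends to $\mathcal O(4)$ on $X/\sigma=\mathbb P^1$. Let $F$ be the sum of the four fixed points of $\sigma$. The divisors of sections in $H^+$ and $H^-$ are, respectively, those of the form
$$\sum_{l=1}^4(p_l+\sigma p_l)\qquad\text{and}\qquad F+\sum_{l=1}^2(p_l+\sigma p_l). \tag{2}$$

Put $L'=\sigma^*L$. We claim that $L'\not\cong L$. Otherwise $\sigma$ is linear. Since $K$ is spanned by the tensors $v\otimes\sigma(v)$, there is then an invertible matrix $g$ such that $\xi g$ is symmetric for every $\xi\in K$.

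The generators $\kappa_i$ of $K^-$ satisfy $\kappa_i^2=-1$ and $\kappa_i\kappa_j=\pm\kappa_k$ as matrices. From $\kappa_ig\kappa_i^{-1}=-g^T$ for all $i$, it follows that $g$ commutes with every $\kappa_i$. So $g=-g^T$, and some $g_{0i}\neq0$. This forces $d_0+d_i=0$ on the diagonal part of $K$, which fails for $\sum(c_j-c_k)x_i^2$. The claim follows.

### 3.2 The line scheme

Let $Y\subset\mathbb P(K)=\mathbb P^7$ be the scheme of tensors of rank at most 2, and embed $X$ in $\mathbb P^7$ by $M$. For $D\in\mathrm{Sym}^2X$, let $\langle D\rangle$ be the secant line it spans. It is classical that such minors cut out the secant variety (see [F]). We prove what we need.

A point $\xi\in Y$ is a functional on $H^0(M)$, and hence a bilinear form on $H^0(L)\times H^0(L')$. Choose a pencil $\Pi$ in its left kernel, with base divisor $D$, so that $\deg D\le2$. By the base-point-free pencil trick, the map
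$$\Pi\otimes H^0(L')\to H^0(M(-D))$$
has kernel $H^0(L'L^{-1}(D))$. Since $L'\not\cong L$, this kernel has dimension $\deg D$, so the map is onto. Thus $\xi$ kills $H^0(M(-D))$, which means that $D\neq 0$ and $\xi$ lies in the span of $D$.

Conversely, a point $\xi\in\langle D\rangle\setminus X$ has rank 2, with kernels $H^0(L(-D))$ and $H^0(L'(-D))$. In particular it determines $D$.

The tangent space to $Y$ at such a $\xi$ consists of the forms vanishing on the product of the two kernels. By the pencil trick again,
$$H^0(L(-D))\otimes H^0(L'(-D))\to H^0(M(-2D))$$
is an isomorphism. So the projective tangent space is the $\mathbb P^3$ annihilating $H^0(M(-2D))$. Hence $Y\setminus X$ is a smooth threefold. By Zariski's main theorem, the bijection
$$\{(D,\xi):\xi\in\langle D\rangle\setminus X\}\to Y\setminus X$$
is an isomorphism.

If $W$ has no base points, then $\mathbb P(R)$ misses $X$. So, as schemes,
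$$\mathfrak L_R=\{(D,\xi):\xi\in\langle D\rangle,\ \xi(W)=0\}.$$
The $2\times2$ matrix $W\to H^0(M|_D)$ is nowhere zero, so this scheme projects isomorphically onto the zero scheme of the determinant. It is a curve, because each member of the pencil contains only finitely many $D$.

Its projective tangent space at $D$ is the annihilator of $W+H^0(M(-2D))$. This is a line exactly when $W\cap H^0(M(-2D))=0$. This proves (1).

### 3.3 General pencils

Pairs of hyperplanes $R^\pm\subset K^\pm$ correspond to points $(f_1,f_2)$ of the sixfold $\mathcal B=\mathbb P(H^+)\times\mathbb P(H^-)$. Consider the projection
$$\rho:\mathbb P(H^0(M))\setminus\big(\mathbb P(H^+)\cup\mathbb P(H^-)\big)\to\mathcal B.$$
Its fibre over $(f_1,f_2)$ is the line $\mathbb P(W)$ with $f_1$ and $f_2$ removed.

By (2), general $f_1$ and $f_2$ have reduced, disjoint divisors. The divisors in $|M|$ containing some $2D$ form a variety of dimension $2+3=5$, whose image under $\rho$ is not dense. So $\mathfrak L_R$ is smooth for general $(f_1,f_2)$. By (F3) it is irreducible of degree 20 and genus 21. Its Plücker degree is also 20 by [CSV].

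The point scheme is $\mu^{-1}(\mathbb P(W))$, where $\mu:|L|\times|L'|\to|M|$ is addition of divisors. General $f_1$ and $f_2$ are not in the image of $\mu$. Indeed, consider a degree 4 subdivisor of one of the divisors (2). If it is $\sigma$-stable, it is not in $|L|$. Otherwise it contains exactly one of $p_l,\sigma p_l$ for some $l$, and its class varies with $p_l$.

So the general point scheme is the general fibre of $\rho\mu$, a map between smooth sixfolds. This fibre is nonempty, being an intersection of six ample divisors. By generic smoothness it is finite and reduced, so it consists of twenty points. It also avoids the proper closed set of pairs $(z,z')$ with $\operatorname{div}z$ nonreduced.

The line $\mathbb P(H^0(L(-D)))$ contains $z$ exactly when $D\le\operatorname{div}z$. There are six such $D$. All of them lie in $\mathfrak L_R$, since $\operatorname{div}z$ lies in a member of the pencil. This proves (2).

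### 3.4 The component

Let $G\subset\mathrm{PGL}(V)$ be the Klein four-group of even sign changes. It preserves $K^\pm$. Let $P$ be the irreducible eightfold of triples $(c,R^+,R^-)$, with $c\in\mathbb P^2$, for which $W$ has no base points and neither hyperplane $R^\pm$ is $G$-stable. We verify the hypotheses of Lemma 2.

**Finite fibres.** The column spaces of the tensors in $\mathfrak L_R$ are secant lines of $X\subset\mathbb P(V)$. A general point of $X$ lies on seven of them. A point off $X$ lies on a unique quadric containing $X$, and this quadric contains every secant through the point. So such a point lies on at most two secants, unless it is the vertex of one of the four quadric cones.

Thus $R$ determines $X$, and hence the four vertices, which are the coordinate points. If $gR_p=R_{p'}$, then $g$ is monomial and normalizes $G$. The $G$-translates of $R^\pm$ span $K^\pm$, so $g$ carries $K^\pm(c)$ to $K^\pm(c')$. Only finitely many monomial elements of $\mathrm{PGL}(V)$ preserve $K^-$, and $K^+(c')$ determines $c'$. So the fibres are finite.

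**Rotation invariance.** Rotation of words induces the involution $\sigma^*$ on $S_4=H^0(M^2)$, whose odd part has dimension 7. The subspace $f_1H^-+f_2H^+$ is odd and has dimension $3+5-1=7$. So $w_R$ kills the odd part and is invariant.

**The span of the products.** Write $R^\perp=I^+\oplus I^-$, the symmetric and antisymmetric parts, of dimensions 6 and 4. Reversal of words acts on $C$. The products $I^+I^+$ and $I^-I^-$ are even for this action, and $I^+I^-$ is odd. We show that in general they span at least 31 even and 15 odd dimensions, giving the required $46=54-8$.

Both bounds are open conditions on $\mathcal B$, so we may check them at different special points. Regard symmetric tensors as quadratic forms, and put
$$u_a=z_a^2,\qquad r_i=z_0z_i-\alpha_iz_jz_k,\qquad \eta_i=[z_0,z_i]-[z_j,z_k]\in I^-.$$
By (1), we may take $I^+=\langle r_1,r_2,r_3\rangle\oplus\Delta$, where $\Delta$ is any three-dimensional space of diagonal forms containing $\Delta_0=\langle\sum u_a,\sum c_iu_i\rangle$.

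*Even part.* The $\mathrm{GL}(U)$-module $\mathrm{Sym}^2\Lambda^2U$ is the sum of $\Lambda^4U$ and an irreducible module generated by squares of decomposable elements. Since $[a,b]^2\ne0$ in $C$ for independent $a,b$, the kernel of $\mathrm{Sym}^2\Lambda^2U\to C$ lies in $\Lambda^4U$. That line is spanned by a quadric of rank 6, so $\mathrm{Sym}^2I^-$ injects into $C$.

These 10 dimensions map to zero in $\mathrm{Sym}^4U$. So it suffices to show that the 21-dimensional space $\mathrm{Sym}^2I^+$ injects into $\mathrm{Sym}^4U$. Decompose under $G$. For the nontrivial characters we need $r_jr_k\notin r_i\Delta$, which holds by unique factorization.

For the trivial character, suppose $\sum t_ir_i^2\in\mathrm{Sym}^2\Delta$. The coefficient of $z_0z_1z_2z_3$ gives $\sum t_i\alpha_i=0$. What remains is
$$Q=\sum t_i(u_0u_i+\alpha_i^2u_ju_k)\in\mathrm{Sym}^2\Delta .$$
Take $\Delta$ to be the linear forms in $u$ vanishing at $(c_1-c_2,\,c_2,\,-c_1,\,0)$. Then $\partial Q/\partial u_0$ and $\partial Q/\partial u_1$ vanish at this point. This gives $(t_1,t_2,t_3)=t\,(c_1,c_2,c_3/\alpha_3)$ for a scalar $t$. Now $0=\sum t_i\alpha_i=t(c_2+c_3-c_1)$, so $t=0$, as required.

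*Odd part.* Define $\psi:C\to U\otimes\Lambda^3U\cong \mathrm{Mat}_4$ by sending $abcd$ to the sum of $a\otimes(b\wedge c\wedge d)$ over the four rotations. Then $\psi(aa[c,d])=4a\otimes(a\wedge c\wedge d)$.

So, up to a nonzero constant, $\psi(r\eta)$ is the product of the symmetric matrix $r$ with the Hodge dual of the antisymmetric matrix $\eta$. The Hodge dual of $\eta_i$ is $-\eta_i$. Up to scalars, the matrix products are
$$r_i\eta_i=-e_{00}+e_{ii}-\alpha_ie_{jj}+\alpha_ie_{kk},\qquad r_j\eta_k=(e_{00}-\alpha_je_{ii}-e_{jj}+\alpha_je_{kk})\,\eta_i .$$

The three matrices $r_i\eta_i$ are independent, because their coefficients on $e_{11},e_{22},e_{33}$ have determinant $1+\sum\alpha_j\alpha_k=\prod(1+\alpha_i)\neq0$.

The diagonal factor in $r_j\eta_k$ is not in $\Delta_0$, since otherwise $c_i+c_k=c_j$. So it is not in a general $\Delta$. Then $r_j\eta_k$ and $\Delta\eta_i$ together span $\langle e_{0i},e_{i0},e_{jk},e_{kj}\rangle$. This gives $3+12=15$ dimensions.

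Lemma 2 now proves (3). ∎

## 4. Quadrilateral tensors

From now on indices lie in $\mathbb Z/4$, and $K$ denotes a different space. Let $(x_i)$ and $(x_i')$ be bases of $V$, and let $q_i\in\Bbbk^\times$ satisfy $q_1q_2q_3q_4\ne1$. Let $K$ be the eight-dimensional space of tensors
$$\sum_i d_i\,x_i\otimes x_i'+\sum_i u_i\,(x_i\otimes x'_{i+1}+q_i\,x_{i+1}\otimes x'_i).$$
In $\mathbb P(K)$ define the threefolds
$$Y_4:\quad d_4=u_3=u_4=0,\qquad d_1d_2d_3=q_2d_1u_2^2+q_1d_3u_1^2,$$
$$Y':\quad u_2=u_4=0,\qquad d_1d_2=q_1u_1^2,\qquad d_3d_4=q_3u_3^2.$$
Shifting the indices gives four cubics $Y_1,\dots,Y_4$ and two quartics $Y',Y''$.

**Proposition 3.** *Let $A_R$ be a quantum $\mathbb P^3$ with $R\subset K$.*

1. *As a set, $\mathfrak L_R$ is the union of the sections of these six threefolds by $\mathbb P(R)$.*
2. *If the sections are reduced curves without common components, then $\mathfrak L_R$ is reduced.*
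3. *If the sections are smooth curves, then in the Plücker embedding $\mathfrak L_R$ is the reduced union of four planar and two spatial elliptic curves.*

*Proof.* The minors complementary to the entries $(1,3)$, $(3,1)$, $(1,2)$ and $(2,1)$ are
$$q_1q_2u_1u_2d_4+d_2u_3u_4,\qquad u_1u_2d_4+q_3q_4d_2u_3u_4,$$
$$q_1u_1(d_3d_4-q_3u_3^2)+u_2u_3u_4,\qquad u_1(d_3d_4-q_3u_3^2)+q_2q_3q_4u_2u_3u_4 .$$
Since $\prod q_i\neq1$, the ideal of $3\times3$ minors is generated by the shifts of
$$u_2u_3u_4,\qquad u_1u_2d_4,\qquad u_1(d_3d_4-q_3u_3^2),\qquad d_1d_2d_3-q_2d_1u_2^2-q_1d_3u_1^2 .$$
These vanish on the six threefolds. Conversely, up to a shift, a common zero falls into one of three cases:

- If $u_1u_2\ne0$, it lies on $Y_4$.
- If $u_1u_3\neq0$, it lies on $Y'$.
- If at most one $u_i$ is nonzero, it lies on some $Y_k$.

This proves (1). Part (2) follows from (F3), since the degrees sum to $4\cdot3+2\cdot4=20$.

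In (3), the sections have genus one. They are distinct, because two of the $Y_k$ meet in a linear space and $Y'\cap Y''$ is a union of lines. Along $Y_k$ the column spaces lie in $\langle x_i:i\ne k\rangle$, so the Plücker image is planar. Along $Y'$ they meet both $\langle x_1,x_2\rangle$ and $\langle x_3,x_4\rangle$, so the Plücker image lies on a smooth quadric surface. Having genus one, it has bidegree $(2,2)$ and spans a $\mathbb P^3$. The same holds for $Y''$. ∎

**The theorem of Chandler and Vancliff.** For $\mathcal A(\gamma)$, take both bases to be the generators of [CV] in the order $x_1,x_3,x_2,x_4$. Take $(q_i)=(-1,-\mathrm i,-1,-\mathrm i)$, where $\mathrm i^2=-1$. Then $R\subset K$ is given by
$$d_1+d_2+\gamma u_3=d_3+d_4+u_1=0 .$$
The six sections are as follows.

- Each $Y_k$ gives a smooth cubic of the form $s^2t-t^3+\lambda sr^2=0$, with $\lambda\neq0$.
- $Y''$ gives $d_1d_3=\mathrm iu_2^2=\mathrm iu_4^2$, which is two conics.
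- $Y'$ gives $(2d_1+\gamma u_3)^2=4u_1^2+\gamma^2u_3^2$ and $(2d_3+u_1)^2=u_1^2+4u_3^2$. This is an elliptic curve if $\gamma^2\ne16$, and two conics otherwise.

This recovers the decomposition and the reducedness in [CV, Thms. 3.1 and 3.3].

## 5. Proof of Theorem B

In Section 4 take $(x'_1,x_2',x_3',x'_4)=(x_2,x_1,x_4,x_3)$ and $(q_i)=(1,q,1,-q)$, with $q\neq0$ and $q^2\ne-1$. The relation space $R$ of Theorem B is the subspace of $K$ annihilated by $W=\langle f_1,f_2\rangle$, where
$$f_1=a(d_1+d_2)+d_3-d_4+2b_1u_1,\qquad f_2=d_1-d_2+a(d_3+d_4)+2b_2u_3 .$$

Assume $a\ne0$ and $a^4\ne1$. We check several open conditions at $b_1=b_2=0$, written $b=0$. There $W$ is spanned by the coefficient vectors $(a,a,1,-1)$ and $(1,-1,a,a)$. All their $2\times2$ minors are nonzero, so:

$(*)$ *At $b=0$, an element $\sum\beta_id_i$ of $W$ with two vanishing coefficients is zero.*

### 5.1 Regularity

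Let $(z_i)$ be dual to $(x_i)$. The algebra $S=T(U)/(K^\perp)$ has relations
$$z_1z_4=z_4z_1=z_2z_3=z_3z_2=0,$$
$$z_1^2=z_2^2,\qquad z_3^2=z_4^2,\qquad z_3z_1=qz_2z_4,\qquad z_1z_3=-qz_4z_2 .$$

Let $s$ be the permutation $(12)(34)$. In a word, give a letter with index $i$ the *label* $i$ if it is in an odd position, and $s(i)$ if it is in an even position. The relations then say two things: consecutive labels $i,i+2$ give zero, and consecutive labels $i,i\pm1$ may be exchanged up to a nonzero scalar. So for $n\geq1$ the space $S_n$ is spanned by $4n$ words, one for each multiset of labels supported on some $\{i,i+1\}$.

Let $X=\{z_1z_3=z_2z_4=0\}$, a quadrilateral of lines. Define $\sigma\in\operatorname{Aut}X$ by
$$(v_1,v_2,0,0)\mapsto(v_2,v_1,0,0),\qquad (0,v_2,v_3,0)\mapsto(qv_2,0,0,v_3),$$
$$(0,0,v_3,v_4)\mapsto(0,0,v_4,v_3),\qquad (v_1,0,0,v_4)\mapsto(0,v_1,-qv_4,0).$$
The relations of $S$ vanish on the graph of $\sigma$. On each line, a word restricts to a nonzero multiple of the commutative monomial in its labels. So the $4n$ words are independent, and $S=B(X,\sigma,L)$.

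*$S$ is Koszul.* We use the standard Koszul filtration argument. For $\Sigma\subset\mathbb Z/4$, the right ideal $I_\Sigma=\sum_{i\in\Sigma}z_iS$ is spanned by the basis words having a label in $\Sigma$. For $i\notin\Sigma$ this gives an exact sequence
$$0\to I_\Sigma\to I_{\Sigma\cup\{i\}}\to (S/I_{s(\Sigma\cup\{i+2\})})(-1)\to0 .$$
By induction on homological degree and on $|\Sigma|$, every $S/I_\Sigma$ has a linear resolution. In particular $\Bbbk$ does.

*$S^!$ is noetherian.* In $S^!=T(V)/(K)$, consecutive equal labels give zero, and consecutive labels $i,i\pm1$ may be exchanged up to a nonzero scalar. So every word is a multiple of an alternating word in the labels $1,3$ followed by an alternating word in $2,4$. The four quadratic words with labels $13,31,24,42$ commute up to nonzero scalars, so they generate a noetherian subalgebra. Over this subalgebra, $S^!$ is generated on either side by the words of length at most 2.

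*The $f_i$ are normal.* In $S$ we have
$$f_1=a\{z_1,z_2\}+[z_3,z_4]+2b_1z_1^2,\qquad f_2=[z_1,z_2]+a\{z_3,z_4\}+2b_2z_3^2 .$$
The element $z_1^2$ is central and is killed by $z_3,z_4$. Likewise $z_3^2$ is central and is killed by $z_1,z_2$. The relations also give
$$z_1z_3z_4=-z_4z_3z_1,\quad z_2z_4z_3=-z_3z_4z_2,\quad z_3z_1z_2=-z_2z_1z_3,\quad z_4z_2z_1=-z_1z_2z_4 .$$
Hence $f_1$ commutes with $z_1,z_2$ and anticommutes with $z_3,z_4$, while $f_2$ does the opposite.

At $b=0$, by $(*)$, the restriction of $W$ to each line of $X$ is spanned by the squares of the two coordinates. So $W$ has no base points for general parameters, and Lemma 1 shows that $A_R$ is a quantum $\mathbb P^3$.

### 5.2 Lines and points

At $b=0$, the $d_i$ restrict on $R$ to pairwise independent linear forms in two variables. So the sections of $Y'$ and $Y''$ are smooth curves there, and hence for general parameters.

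The section of $Y_4$ is the cubic $q\,d_1u_2^2=d_3\,\theta$, where
$$\theta=d_1^2+ad_1d_3-\frac{(2ad_1+(a^2+1)d_3)^2}{4b_1^2}.$$
For general $b_1$, the binary quartic $d_1d_3\theta$ has distinct roots, so this cubic is smooth. The section of $Y_3$ has the same form, with $(d_2,-d_4,u_4)$ in place of $(d_1,d_3,u_2)$. The other two are obtained by shifting indices by 2 and replacing $(b_1,q)$ by $(b_2,-q)$. Proposition 3 now gives the stated line scheme.

For the points, take $b=0$. Write $p_i$ and $p_i'$ for the values of a point $(z,z')$ on $x_i$ and $x_i'$. The equations are
$$p_ip'_{i+1}+q_ip_{i+1}p'_i=0\ \text{ for all } i,\qquad \sum p_ip_i'\,d_i\in W .$$
Not all the $p_ip_i'$ can be nonzero, since $\prod q_i\neq1$.

If $p$ and $p'$ have different supports, the equations and $(*)$ force them to be supported on $\{k\}$ and $\{k+2\}$ for some $k$. This gives four points.

Otherwise $(*)$ shows that their common support omits exactly one index $k$. The three products $p_ip_i'$ are then determined up to a common factor, and so are the three ratios $p_i'/p_i$. This gives four points for each $k$.

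So there are exactly twenty points, necessarily reduced. This persists for general parameters.

### 5.3 The component

Let $P\subset\Bbbk^4$ be a dense open set on which the conclusions above hold. We verify the hypotheses of Lemma 2.

**Finite fibres.** The four planar cubics determine the four coordinate hyperplanes of $V$. So an isomorphism between two members of the family is monomial. A diagonal one, $\operatorname{diag}(\mu_i)$, must satisfy
$$\mu_1^2=\mu_2^2,\qquad \mu_3^2=\mu_4^2,\qquad (\mu_1\mu_2)^2=(\mu_3\mu_4)^2 .$$
These equations have finitely many solutions in $\mathrm{PGL}(V)$, and $R$ determines the parameters.

**Rotation invariance.** Let $E=S/(W)$. The space $S_3$ has a basis consisting of the $d_jz_i$ with $j\in\{i-1,i,i+1\}$. At $b=0$, for fixed $i$, condition $(*)$ shows that any one of these three spans their image in $E_3$. Since $z_j^3=d_jz_{s(j)}$, the four cubes span $E_3$. This remains true for general parameters.

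In $E$ we have $z_1^2[z_1,z_2]=z_1^2f_2=0$ and $z_3^2[z_3,z_4]=z_3^2f_1=0$. So every cube commutes with every $z_i$, and $w_R$ is rotation invariant.

**The span of the products.** We need 50 independent products, and may take $b=0$. Write a word by its indices (not its labels). Then $R^\perp$ is spanned by $N=\{14,41,23,32\}$, by
$$e_1=22-11,\qquad e_2=31-q\cdot24,\qquad e_3=44-33,\qquad e_4=13+q\cdot42,$$
and by $W$, whose elements we write as $\beta_1\cdot12+\beta_2\cdot21+\beta_3\cdot34+\beta_4\cdot43$.

Consider a linear relation in $C$ among the 50 products in the table. A cyclic word $ijkl$ splits only as $(ij)(kl)$ or $(jk)(li)$. From this one sees that the test words in each row occur in no product of a later row.

| Row | Products | Number | Test words |
|---|---|---|---|
| 1 | $f_1^2,\ f_2^2$ | 2 | 1212, 3434 |
| 2 | $e_1f_1,\ e_3f_2$ | 2 | 1112, 3334 |
| 3 | $e_2f_l,\ e_4f_l$ | 4 | 1213, 1242, 1343, 2434 |
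| 4 | $e_1e_2,\ e_1e_4,\ e_3e_2,\ e_3e_4$ | 4 | 1113, 2224, 1333, 2444 |
| 5 | $nf_l$, $n\in N$ | 8 | 1421, 1443, 4112, 4134, 2312, 2334, 3221, 3243 |
| 6 | $e_in$, $n\in N$ | 16 | 2214, 2241, 1123, 1132, 3114, 2441, 3123, 2432, 3314, 3341, 4423, 4432, 4214, 1341, 4223, 1332 |
| 7 | $e_i^2$ | 4 | 1122, 3124, 3344, 1342 |
| 8 | $e_1e_3,\ e_2e_4$ | 2 | 1133, 2244 |
| 9 | 1414, 2323, 1441, 2332, 1423, 1432, 4123, 4132 | 8 | the same words |

The coefficients of the relation vanish row by row.

- In row 1 the coefficient matrix has determinant $4(a^4-1)$.
- In rows 2, 6, 7 and 9, each test word detects exactly one product of its row.
- In row 3, take $f,f'\in W$ with coefficients $\beta,\beta'$. The test words have coefficients $\beta_2+\beta_1'$, $q(\beta_1'-\beta_2)$, $\beta_3+\beta_4'$ and $q(\beta_4'-\beta_3)$ in $e_2f+e_4f'$. If these vanish, then $f=f'=0$ by $(*)$.
- In row 4 there are two $2\times2$ blocks, each of determinant $\pm2q$.
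- In row 5, for each $n$, the test words read off two coefficients of $f$ from $nf$, so $(*)$ applies.
- In row 8 the determinant is $-(1+q^2)$.

So the 50 products are independent. Lemma 2 with $m=4$ completes the proof of Theorem B. ∎
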